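\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\DT}[1]{D_{\mathrm{Tor}}^{\ge #1}}

\theoremstyle{definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rema}{Remark}

\begin{document}

\title{Tilting bundles on toric varieties exist stably}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every smooth projective toric variety $X$, the product $X\times\bP^N$ has a tilting bundle once $N$ is large. Its derived category, and hence the Fukaya category of its mirror, is then the derived category of a finite quiver with relations. The same holds for projective bundles of large rank over any smooth projective variety with a full exceptional collection that contains a vector bundle. No extra factor is needed for toric varieties of Picard number at most three, which include Efimov's counterexamples to King's conjecture. We also show that a blow-up has a tilting bundle whenever the original variety and the centre do.
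\end{abstract}
\maketitle

\section{Introduction}

Fang \cite{fa} proved homological mirror symmetry for $\bP^n$ by applying T-duality to Beilinson's line bundles and showing that one quiver with relations governs both sides. The equivalence between the two sides has since been extended to all toric varieties \cite{fltz} \cite{ku}. The description by a quiver has not. The natural source of such a description is a \emph{tilting bundle}, that is, a vector bundle $T$ which generates $D^bCoh(X)$ and has no higher self-extensions. The algebra $\End(T)$ is then finite dimensional and of finite global dimension, and $D^bCoh(X)\cong D^b(\mathrm{mod}\,\End(T))$ \cite{bo}.

King \cite{ki} conjectured that every smooth complete toric variety has a tilting bundle which is a sum of line bundles. Counterexamples were given by Hille and Perling \cite{hp}, Micha\l ek \cite{mi} and Efimov \cite{ef}. Those of Efimov are Fano of Picard number three. Kawamata \cite{ka} constructed full exceptional collections on all smooth projective toric varieties, but without control of the higher extensions. Orlov conjectures that a full strong exceptional collection of some kind always exists; see \cite{ef}. Tilting bundles are known on surfaces \cite{hp2}, on towers of projective bundles \cite{cm}, on toric Fano varieties of dimension at most four (see \cite{pn}), and on some families of Picard number three \cite{dlm} \cite{lm} \cite{ha}. The closest statement covering all projective toric varieties is that of Ballard et al.\ \cite{cox}. They embed $D^bCoh(X)$ in a larger category, the Cox category, which has a tilting object. In general that category is not the derived category of a toric variety.

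In this paper we allow summands of higher rank, and we find that a factor $\bP^N$ always suffices. We work over $\bC$.

\begin{theoA}
Let $X$ be a smooth projective toric variety. More generally, let $X$ be any smooth projective variety with a full exceptional collection in which one term is a vector bundle. There is an integer $N_0$ such that $\bP(V)$ has a tilting bundle for every vector bundle $V$ on $X$ of rank greater than $N_0$. In particular, $X\times\bP^N$ has a tilting bundle for all $N\ge N_0$.
\end{theoA}

The same method shows that the extra factor can often be omitted.

\begin{theoB}
(1) Every smooth projective toric variety of Picard number at most three has a tilting bundle.

(2) If a smooth projective variety $Y$ and a smooth closed subvariety $Z$ have tilting bundles, then so does the blow-up of $Y$ along $Z$.
\end{theoB}

Part (2) gives tilting bundles on $\overline M_{0,n}$ and on all iterated equivariant blow-ups of $\bP^n$.

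The proofs compare an exceptional object with its right mutation. If the first has no cohomology in positive degrees and the second has no Tor in negative degrees, we can produce a vector bundle between them. On a projective bundle both bounds can be improved. For the $j$-th copy of $D^bCoh(X)$ we gain $j$ on one side from syzygies, and $N-j$ on the other side from the Euler sequence. The total gain is $N$ for every copy.

\begin{rema}
We do not prove Orlov's conjecture. Our bound $N_0$ depends on $X$, and the summands of our bundles need not be exceptional.

Several ingredients come from earlier work. The construction in Lemma \ref{glue} is the gluing of silting objects of Aihara and Iyama \cite{ai}. It generalizes the universal extensions of \cite{hp2} and is close to the truncations of Toda and Uehara \cite{tu}. Describing such an object through both an exceptional collection and its dual is familiar from representation theory \cite{ah}. Resolutions by very negative line bundles on a projective bundle are used by Orlov \cite{or2} to embed glued categories in derived categories of varieties.
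\end{rema}

\section{Exceptional collections on toric varieties}

We write $D(X)$ for $D^bCoh(X)$. Functors applied to complexes are derived. A semiorthogonal decomposition $\langle\cA,\cB\rangle$ satisfies $\Hom^\bullet(\cB,\cA)=0$.

We need Kawamata's theorem with the additional information that the collection contains $\cO$. This follows from the wall-crossing argument of \cite{bfk} and \cite{hl}, which we include for completeness.

Let $\Lambda$ be a finitely generated abelian group of rank $\rho$. Let $d_1,\dots,d_m\in\Lambda$ lie in an open half-space of $\Lambda_\bR$. The group $G=\operatorname{Spec}\bC[\Lambda]$ acts on $\bC^m$, with the coordinate $x_i$ of degree $d_i$. For $\theta\in\Lambda_\bR$ put
$$U_\theta=\{x\in\bC^m:\ \theta\in\mathrm{cone}(d_i: x_i\ne0)\},\qquad X_\theta=[U_\theta/G].$$
We call $\theta$ \emph{generic} if it lies in no cone spanned by fewer than $\rho$ of the $d_i$. By Cox's construction, a smooth projective toric variety is of this form, with $\Lambda$ its Picard group and $\theta$ an ample class, which is generic. Graded free resolutions show that the line bundles $\cO(\chi)$, $\chi\in\Lambda$, generate $D(X_\theta)$ as a triangulated category.

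\begin{prop}\label{toric}
If $\theta$ is generic and $U_\theta\neq\emptyset$, then $D(X_\theta)$ has a full exceptional collection whose last term is $\cO$.
\end{prop}

\proof We use induction on $\rho$. If $\rho=0$, then $X_\theta=BG$ with $G$ finite, and the characters of $G$ form such a collection.

Let $\rho\ge1$ and $\kappa=\sum d_i$. A \emph{wall} is a hyperplane spanned by some of the $d_i$. A small perturbation of $\theta$ does not change $U_\theta$. We may therefore assume that the line $\theta-t\kappa$ lies in no wall, meets no intersection of two walls, and meets no subspace of codimension at least two spanned by some of the $d_i$. The set $U_{\theta-t\kappa}$ is constant between walls and is empty for $t\gg0$. So it suffices to consider one crossing point $\theta_0$, and to pass from $\theta_-=\theta_0-\epsilon\kappa$ to $\theta_+=\theta_0+\epsilon\kappa$.

Let the wall be defined by a surjection $\lambda:\Lambda\to\bZ$ with $\lambda(\kappa)>0$. Divide the indices into $I_+,I_0,I_-$ according to the sign of $\lambda(d_i)$. Put
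$$a=\sum_{i\in I_+}\lambda(d_i),\qquad b=-\sum_{i\in I_-}\lambda(d_i),$$
so that $a>b\ge0$. The point $\theta_0$ is generic for the data $(\ker\lambda,(d_i)_{i\in I_0})$. Let $U^0\subset\bC^{I_0}$ and $Z$ be the corresponding open set and quotient stack. If a cone spanned by some of the $d_i$ contains $\theta_0$, but not in its interior, then the face containing $\theta_0$ in its relative interior spans the wall. It follows that $U_{\theta_\pm}=U_{\theta_0}\setminus S_\pm$, where
$$S_\pm=U_{\theta_0}\cap\{x_i=0\text{ for }i\in I_\pm\}=U^0\times\bC^{I_\mp}.$$
If $U^0$ is empty, nothing changes at $\theta_0$. Assume that it is not.

Both $S_+$ and $S_-$ lie in the open set $U^0\times\bC^{I_+}\times\bC^{I_-}$. Hence, up to a shift, the local cohomology of $\cO$ along $S_+$ is
$$H^\bullet(U^0,\cO)\otimes\bC[x_i:i\in I_-]\otimes\Big(\prod_{i\in I_+}x_i^{-1}\Big)\bC[x_i^{-1}:i\in I_+].$$
It lives in degrees $\chi$ with $\lambda(\chi)\le -a$. For an interval $I\subset\bZ$, let $\cW_I\subset D(X_{\theta_0})$ be the triangulated subcategory generated by the $\cO(\chi)$ with $\lambda(\chi)\in I$. If $|I|=a$, then restriction $\cW_I\to D(X_{\theta_+})$ is fully faithful by this bound. It is also essentially surjective. Indeed, the Koszul complex of $(x_i)_{i\in I_+}$ is exact on $U_{\theta_+}$, and its twists express any line bundle with weight outside $I$ through line bundles with weights closer to $I$. In the same way, $\cW_I\cong D(X_{\theta_-})$ if $|I|=b>0$.

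Fix $\chi_1$ with $\lambda(\chi_1)=1$. Let $\Upsilon_k:D(Z)\to D(X_{\theta_0})$ be pull-back to $S_-$, followed by push-forward and the twist by $\cO(k\chi_1)$. The Koszul complex of $(x_i)_{i\in I_-}$ shows that the cone of $\cO(\chi)\to\cO_{S_-}(\chi)$ lies in $\cW_{[k+1,k+b]}$, where $k=\lambda(\chi)$. Moreover,
$$\Hom^\bullet(\cO(\chi'),\cO_{S_-}(\chi))=
\begin{cases}0,&\lambda(\chi')>\lambda(\chi),\\
H^\bullet(Z,\cO(\chi-\chi')),&\lambda(\chi')=\lambda(\chi).\end{cases}$$
Thus $\Upsilon_k$ is fully faithful, and $\cW_{[k,0]}=\langle\Upsilon_kD(Z),\cW_{[k+1,0]}\rangle$ for $k\le -b$. We obtain
$$D(X_{\theta_+})\cong\langle\Upsilon_{1-a}D(Z),\dots,\Upsilon_{-b}D(Z),\cW_{[1-b,0]}\rangle.$$
The proposition holds for $Z$ by induction. If $b>0$, the last component is $D(X_{\theta_-})$, and the structure sheaves correspond. If $b=0$, the last nonzero component is $\Upsilon_0D(Z)$, and $\Upsilon_0\cO=\cO$. In either case we get the required collection. \qed

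\section{Vector bundles from mutations}

In this section all varieties are smooth and projective.

\subsection{Bounds on a complex}

Let $D^{\le s}$ denote the complexes with no cohomology sheaves in degrees greater than $s$.

\begin{defi}
A complex $F\in D(X)$ belongs to $\DT{t}$ if, for every closed point $x$, the derived fibre $F\otimes\bC(x)$ has no cohomology in degrees less than $t$.
\end{defi}

Equivalently, $F$ is locally a bounded complex of free modules in degrees at least $t$. Both classes are closed under extensions, pull-back, and tensor product with vector bundles. An object of $D^{\le0}\cap\DT0$ is a vector bundle placed in degree zero.

\begin{lemm}\label{bounds}
(1) If $\pi$ is a smooth projective morphism, then $\pi_*$ preserves $\DT t$.

(2) If $\iota$ is a closed embedding of codimension $q$, then $\iota_*\DT t\subset\DT{t-q}$ and $\iota^!\DT t\subset\DT{t+q}$.
\end{lemm}

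\proof By base change, a derived fibre of $\pi_*F$ is the cohomology of the restriction of $F$ to a fibre of $\pi$. This restriction has no cohomology sheaves in degrees less than $t$, which gives (1). For (2), the structure sheaf of the subvariety locally has a Koszul resolution of length $q$, and $\iota^!$ is $\iota^*[-q]$ twisted by a line bundle. \qed

\subsection{Gluing}

We call a vector bundle $B$ a tilting bundle \emph{for} a thick subcategory $\cB\subset D(X)$ if it generates $\cB$ as a thick subcategory and $\Ext^{>0}(B,B)=0$.

\begin{lemm}\label{glue}
Let $B$ be a tilting bundle for $\cB$. Let $A\in D(X)$ satisfy $\Hom^\bullet(\cB,A)=0$ and $\Hom(A,A[m])=0$ for $m>0$. Suppose that there is a triangle
$$A'\to A\to Q,\qquad Q\in\cB,\qquad \Hom^\bullet(A',\cB)=0,$$
and an integer $s$ such that $A\in D^{\le s}$ and $A'\in\DT s$. Then the thick subcategory generated by $A$ and $\cB$ has a tilting bundle of the form $B\oplus B'$.
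\end{lemm}

\proof Shifting the triangle, we may assume $s=0$. Since $B$ is tilting for $\cB$, the object $Q$ is represented by a bounded complex whose terms are summands of sums of copies of $B$. Consider its stupid truncations $Q^{\ge0}\to Q\to Q^{\le-1}$. Let $B'[1]$ be the cone of the composition $A\to Q\to Q^{\le-1}$. By the octahedral axiom there are triangles
\begin{gather}
Q^{\le-1}[-1]\to B'\to A,\label{first}\\
A'\to B'\to Q^{\ge0}.\label{second}
\end{gather}
The first gives $B'\in D^{\le0}$ and the second gives $B'\in\DT0$. So $B'$ is a vector bundle. By (\ref{first}), $B\oplus B'$ generates the required subcategory.

Let $m>0$. The object $Q^{\ge0}$ is an iterated extension of summands of objects $B[-i]$ with $i\ge0$. Hence (\ref{second}) gives $\Hom(B',B[m])=0$. The object $Q^{\le-1}[-1]$ is an iterated extension of summands of objects $B[i]$ with $i\ge0$. Hence (\ref{first}) gives $\Hom(B,B'[m])=0$. Finally,
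$$\Hom(B',Q^{\le-1}[m-1])=0,\qquad \Hom(B',A[m])=\Hom(A,A[m])=0.$$
The first equality follows from $\Ext^{>0}(B',B)=0$, and the second from (\ref{first}) and $\Hom^\bullet(\cB,A)=0$. By (\ref{first}) again, $\Hom(B',B'[m])=0$. \qed

\subsection{Syzygies on a projective bundle}

Let $V$ be a vector bundle of rank $N+1$ on $X$, and let $\pi:P=\bP(V)\to X$, with $\pi_*\cO(1)=V$. A coherent sheaf $F$ on $P$ is \emph{$k$-regular} if $R^a\pi_*F(k-a)=0$ for all $a>0$. In that case $F$ is $(k+1)$-regular, $R^a\pi_*F(k)=0$ for $a>0$, and $\pi^*\pi_*F(k)\to F(k)$ is surjective \cite[Example 1.8.24]{la}. Any sheaf pulled back from $X$ is $0$-regular.

Fix an ample line bundle $L$ and a nonzero vector bundle $E$ on $X$.

\begin{lemm}\label{syz}
Let $G\in D^{\le s}(P)$ have $(-k)$-regular cohomology sheaves. Put $C=\pi^*(E\otimes L^M)(k)$, and let $G^\flat$ be the cone of the evaluation map $\Hom^\bullet(C,G)\otimes C\to G$. If $M$ is sufficiently negative, then $G^\flat\in D^{\le s-1}$, and its cohomology sheaves are $(1-k)$-regular.
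\end{lemm}

\proof Take $M$ so negative that, for each cohomology sheaf $F$ of $G$, the sheaf $E^\vee\otimes L^{-M}\otimes\pi_*F(-k)$ is globally generated and has no higher cohomology. Then $\Ext^{>0}(C,F)=0$, and the map
\begin{equation}\label{onto}
\Hom(C,F)\otimes E\otimes L^M\to\pi_*F(-k)
\end{equation}
is surjective. By regularity, $\Hom(C,F)\otimes C\to F$ is surjective too. Let $K$ be its kernel.

If $F=\mathcal H^t(G)$, the vanishing of the higher Ext groups gives $\Hom^t(C,G)=\Hom(C,F)$. The evaluation map therefore induces the above surjection on $\mathcal H^t$, for every $t$. It follows that $\mathcal H^{t-1}(G^\flat)=K$, and so $G^\flat\in D^{\le s-1}$.

It remains to check that $R^a\pi_*K(1-k-a)=0$ for $a>0$. For $a=1$ this follows from the surjectivity of (\ref{onto}) and $R^1\pi_*\cO=0$. For $a\ge2$ it follows from $R^{a-1}\pi_*F(-k-(a-1))=0$ and $R^a\pi_*\cO(1-a)=0$. \qed

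\section{The construction on a projective bundle}

Suppose that $X$ has a full exceptional collection containing a vector bundle $E$. Mutating the terms which follow $E$ to its left, we may write the collection as
$$(E_1,\dots,E_r,E).$$
For each $i$, right mutation gives a triangle $E_i'\to E_i\to Q_i$, where $Q_i$ lies in $\langle E_{i+1},\dots,E_r,E\rangle$ and $E_i'$ has no morphisms of any degree to this subcategory. Choose integers $s_i,t_i$ such that
$$E_i\in D^{\le s_i},\qquad E_i'\in\DT{t_i}.$$
Put $N_0=\max(0,s_1-t_1,\dots,s_r-t_r)$. Let $\pi:P=\bP(V)\to X$ have relative dimension $N\ge N_0$.

Given integers $M_0,\dots,M_N$, define
$$C_j=\pi^*(E\otimes L^{M_j})(j),\qquad G_{j,i}=\pi^*(E_i\otimes L^{M_j})(j).$$
By Orlov's projective bundle formula \cite{or},
$$(G_{0,1},\dots,G_{0,r},C_0,\ G_{1,1},\dots,G_{1,r},C_1,\ \dots,\ G_{N,1},\dots,G_{N,r},C_N)$$
is a full exceptional collection on $P$. Let $A_{j,i}$ be obtained from $G_{j,i}$ by left mutation through $C_{j-1},\dots,C_0$, in this order. Each of these mutations is the cone of an evaluation map, as in Lemma \ref{syz}. We get another full exceptional collection
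\begin{equation}\label{coll}
(A_{0,1},\dots,A_{0,r},\ A_{1,1},\dots,A_{N,r},\ C_0,\dots,C_N).
\end{equation}

\begin{lemm}\label{upper}
The integers $M_j$ can be chosen so that $A_{j,i}\in D^{\le s_i-j}$ for all $j,i$, and so that $C=\bigoplus_jC_j$ has no higher self-extensions.
\end{lemm}

\proof We choose $M_N,M_{N-1},\dots,M_0$ in this order, starting with $M_N=0$. For $j\ge k$, write $G^{(k)}_{j,i}$ for the mutation of $G_{j,i}$ through $C_{j-1},\dots,C_k$. It depends only on $M_k,\dots,M_j$. We arrange that $G^{(k)}_{j,i}$ lies in $D^{\le s_i-j+k}$ and has $(1-k)$-regular cohomology sheaves.

For $j=k$ this holds for any $M_k$, because the cohomology sheaves of $G_{k,i}$ are $(-k)$-regular. Suppose that $M_N,\dots,M_{k+1}$ have been chosen. The finitely many objects $G^{(k+1)}_{j,i}$ have $(-k)$-regular cohomology sheaves. So Lemma \ref{syz} gives the assertion for $j>k$, provided that $M_k$ is sufficiently negative. Decreasing $M_k$ further, we also obtain
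$$\Ext^{>0}(C_k,C_j)=H^{>0}(X,\mathcal End(E)\otimes\Sym^{j-k}V\otimes L^{M_j-M_k})=0$$
for all $j>k$. The other higher extensions between the $C_j$ vanish since they form an exceptional collection. Finally, $A_{j,i}=G^{(0)}_{j,i}$. \qed

\medskip

Fix such a choice. Let $\cB_{j,i}$ be the subcategory generated by the terms of (\ref{coll}) to the right of $A_{j,i}$. The cone of $G_{j,i}\to A_{j,i}$ lies in $\langle C_0,\dots,C_{j-1}\rangle$. Hence $\cB_{j,i}$ is generated by
$$C_0,\dots,C_j,\qquad G_{j,i'}\ \ (i'>i),\qquad \pi^*D(X)(l)\ \ (j<l\le N).$$

\begin{lemm}\label{lower}
There is a morphism $A'_{j,i}\to A_{j,i}$ with cone in $\cB_{j,i}$, such that $\Hom^\bullet(A'_{j,i},\cB_{j,i})=0$ and $A'_{j,i}\in\DT{t_i+N-j}$.
\end{lemm}

\proof Put $e=N-j$ and $W=(\Lambda^eT_{P/X})(j)$. The relative Euler sequence gives an exact sequence
$$0\to\cO(j)\to\pi^*V^\vee(j+1)\to\dots\to\pi^*\Lambda^eV^\vee(N)\to W\to0.$$
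This defines a morphism $W[-e]\to\cO(j)$, whose cone is built from objects of $\pi^*D(X)(l)$ with $j<l\le N$. Set
$$A'_{j,i}=\pi^*(E_i'\otimes L^{M_j})\otimes W[-e].$$
Since $W$ is a vector bundle, this object lies in $\DT{t_i+e}$. Each of the three maps
$$A'_{j,i}\to\pi^*(E_i'\otimes L^{M_j})(j)\to G_{j,i}\to A_{j,i}$$
has its cone in $\cB_{j,i}$. So does their composition.

For $F\in D(X)$ and $0\le l\le N$, adjunction gives
$$\Hom^\bullet(A'_{j,i},\pi^*F(l))=\Hom^\bullet\big(E_i'\otimes L^{M_j},\ F\otimes\pi_*\Omega^e_{P/X}(l-j)[e]\big).$$
Here $e-N\le l-j\le e$. By Bott's formula, $\pi_*\Omega^e_{P/X}(l-j)[e]$ is zero if $l\ne j$, and is $\cO_X$ if $l=j$. This proves the vanishing against the generators of $\cB_{j,i}$ with $l\neq j$. For $C_j$ and $G_{j,i'}$, it reduces to $\Hom^\bullet(E_i',E)=0$ and $\Hom^\bullet(E_i',E_{i'})=0$, which hold by the definition of $E_i'$. \qed

\begin{theo*}
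If $N\ge N_0$, then $\bP(V)$ has a tilting bundle.
\end{theo*}

\proof By Lemma \ref{upper}, $C$ is a tilting bundle for $\langle C_0,\dots,C_N\rangle$. We add the objects $A_{j,i}$ one at a time, going through (\ref{coll}) from right to left. Suppose that $\cB_{j,i}$ has a tilting bundle. Since $N\ge s_i-t_i$, we have
$$t_i+N-j\ \ge\ s_i-j.$$
By Lemmas \ref{upper} and \ref{lower}, we may apply Lemma \ref{glue} to $A'_{j,i}\to A_{j,i}$ with $s=s_i-j$. Therefore $\langle A_{j,i},\cB_{j,i}\rangle$ has a tilting bundle. At the last step we reach $D(P)$. \qed

\medskip

Together with Proposition \ref{toric}, this proves Theorem A.

For a smooth projective toric variety $Y$, the Fukaya category of the mirror is modelled by constructible sheaves on a real torus, with singular support in a conical Lagrangian $\Lambda_Y$ determined by the fan \cite{nz} \cite{fltz}. This category is equivalent to $D(Y)$ \cite{ku}. For $Y=X\times\bP^N$ the Lagrangian is $\Lambda_X\times\Lambda_{\bP^N}$, so the mirror is the product of the mirror of $X$ with the model studied in \cite{fa}.

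\begin{coro}
Let $X$ be a smooth projective toric variety and let $N\ge N_0$. The derived Fukaya category of the mirror of $X\times\bP^N$ is equivalent to $D^b(\mathrm{mod}\,R)$, where $R$ is a finite-dimensional algebra of finite global dimension. \qed
\end{coro}

\section{Cases which need no stabilization}

\subsection{Blow-ups and standard flips}

Let $X$ and $Z$ be smooth projective varieties, and let $1\le q<p$. Let $\pi:P\to Z$ be the projectivization of a vector bundle of rank $p$. Suppose that $\iota:P\to X$ is a closed embedding whose normal bundle restricts to $\cO(-1)^{\oplus q}$ on the fibres of $\pi$. Let $\tau:\widetilde X\to X$ be the blow-up along $P$. Its exceptional divisor is a $\bP^{p-1}\times\bP^{q-1}$-bundle over $Z$. We assume that the factors $\bP^{p-1}$ are contracted by a blow-down $\tau':\widetilde X\to Y$ to a smooth projective variety. For $q=1$ this says that $X$ is the blow-up of $Y$ along $Z$. For $q\ge2$ it is a standard flip.

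The functors $\Phi=\tau_*\tau'^*$ and $\Upsilon_k=\iota_*(\pi^*(-)\otimes\cO(k))$ are fully faithful. Writing $\cA_k=\Upsilon_kD(Z)$, we have
$$D(X)=\langle\cA_{q-p},\dots,\cA_{-1},\Phi D(Y)\rangle.$$
This is due to Orlov \cite{or} for $q=1$, and is \cite[Theorem A]{bfr} for $q\ge2$.

\begin{prop}\label{flip}
Suppose that $Z$ has a tilting bundle $T_Z$, and that $Y$ has a tilting bundle $T_Y$ for which $\Phi(T_Y)$ is a vector bundle. Then $X$ has a tilting bundle.
\end{prop}

\proof Put $z=\dim Z$ and $n=\dim X=z+p+q-1$. The category $\Phi D(Y)$ has the tilting bundle $\Phi(T_Y)$. Let $q-p\le k\le-1$, and assume that $\cB=\langle\cA_{k+1},\dots,\cA_{-1},\Phi D(Y)\rangle$ has a tilting bundle. We apply Lemma \ref{glue}, with $s=0$, to the sheaf $A=\Upsilon_k(T_Z)$. Only the object $A'$ has to be found.

Let $K$ be the left mutation of $K_0=\Upsilon_k(T_Z\otimes\omega_Z[z])$ through $\cA_{k-1},\dots,\cA_{q-p}$. Set $A'=K\otimes\omega_X^{-1}[-n]$. Serre duality gives $\Hom^\bullet(A',F)=\Hom^\bullet(F,K)^*$ for all $F$. This vanishes for $F\in\cB$, because $K\in\langle\cA_{q-p},\dots,\cA_k\rangle$. It also vanishes for $F\in\cA_l$ with $l<k$, by the definition of left mutation. Hence $A'\in\langle\cA_k,\cB\rangle$. For $F\in\cA_k$, Serre duality on $Z$ gives
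$$\Hom^\bullet(A',F)=\Hom^\bullet(F,K_0)^*=\Hom^\bullet(A,F),$$
naturally in $F$. So the component of $A'$ in $\cA_k$ is $A$, and there is a morphism $A'\to A$ with cone in $\cB$.

By Lemma \ref{bounds}, $K_0\in\DT{-z-q}$. The right adjoint of $\Upsilon_l$ is $\Upsilon_l^R=\pi_*(\iota^!(-)\otimes\cO(-l))$. By the same lemma, $\Upsilon_l\Upsilon_l^R$ preserves $\DT t$. Left mutation through $\cA_l$ is the cone of $\Upsilon_l\Upsilon_l^R\to\mathrm{id}$, so it sends $\DT t$ into $\DT{t-1}$. We perform at most $p-q-1$ mutations. Thus $K\in\DT{1-z-p}$ and $A'\in\DT q\subset\DT0$, as required. \qed

\medskip

For $q=1$, the functor $\Phi$ is a pull-back and preserves vector bundles. This proves Theorem B(2).

\begin{coro}
The following varieties have tilting bundles:

(1) the moduli spaces $\overline M_{0,n}$;

(2) all toric varieties obtained from a point by a sequence of projectivizations of sums of line bundles and blow-ups along orbit closures.
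\end{coro}

\proof By Keel \cite{ke}, $\overline M_{0,n+1}$ is an iterated blow-up of $\overline M_{0,n}\times\bP^1$, with centres isomorphic to products of smaller spaces $\overline M_{0,k}$. An external product of tilting bundles is tilting, so (1) follows by induction.

The class in (2) is closed under taking orbit closures, by induction on the number of steps. Indeed, an orbit closure in a projectivization is a projectivization over an orbit closure of the base. An orbit closure in a blow-up is either the strict transform of an orbit closure, or an orbit closure in the exceptional divisor, which is a projectivization over the centre. Now use induction on the dimension and then on the number of steps. Blow-ups are covered by Theorem B(2). If $T$ is tilting on the base of a projectivization $\pi$ with fibre $\bP^N$, then $\bigoplus_{j=0}^N\pi^*(T\otimes L^{jM})(j)$ is tilting for $L$ ample and $M\gg0$. \qed

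\subsection{Picard number three}

We use Batyrev's theory of primitive collections \cite{ba}. Each primitive collection has a primitive relation, which we regard as a curve class. On a smooth projective toric variety these classes generate the Mori cone. The next lemma is the theorem of \cite{cm}, with a particular choice of the twists.

\begin{lemm}\label{tower}
Let $Y$ be a smooth complete toric variety whose primitive collections $P_1,\dots,P_\rho$ are pairwise disjoint, with primitive relations $r_1,\dots,r_\rho$. Then $Y$ is projective and has a tilting bundle which is a sum of line bundles $H$ satisfying $1-|P_a|\le H\cdot r_a\le0$ for all $a$.
\end{lemm}

\proof By \cite[Section 4]{ba}, after renumbering there is a projectivization $\pi:Y\to Y'$ of a sum of line bundles, in which $r_\rho$ is the class of a line in a fibre. The variety $Y'$ is of the same kind, and its primitive relations are the images of $r_1,\dots,r_{\rho-1}$. By induction, $Y$ is projective and the $r_a$ form a basis of $H_2(Y,\bZ)$. Let $H_1,\dots,H_\rho$ be the dual basis of the Picard group. The nef line bundles are the monomials in the $H_a$ with nonnegative exponents, and $H_1,\dots,H_{\rho-1}$ are pulled back from the corresponding basis on $Y'$. We can write $Y=\bP(V)$ with $\cO(1)=H_\rho$. The summands of $V$ are nef, because $H_\rho$ is nef.

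We claim that $\bigotimes H_a^{e_a}$ has no higher cohomology if $e_a>-|P_a|$ for all $a$. Its derived direct image is zero if $e_\rho<0$. Otherwise it is $\Sym^{e_\rho}V\otimes\bigotimes_{a<\rho}H_a^{e_a}$, a sum of line bundles on $Y'$ satisfying the same inequalities. The claim follows by induction. Thus the sum of the bundles $\bigotimes H_a^{-j_a}$ with $0\le j_a<|P_a|$ has no higher self-extensions. It generates $D(Y)$ by the projective bundle formula. \qed

\begin{theo*}
A smooth projective toric variety $X$ of Picard number at most three has a tilting bundle.
\end{theo*}

\proof By \cite{kl} and \cite[Theorems 5.7 and 6.6]{ba}, there are two cases. In the first, which includes Picard number at most two, the primitive collections are disjoint and Lemma \ref{tower} applies. In the second, the ray generators form five nonempty sets $R_i$, $i\in\bZ/5$, and the primitive collections are the unions $R_i\cup R_{i+1}$. Writing $\sigma_i$ for the sum of the elements of $R_i$, two of the primitive relations are
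$$\sigma_1+\sigma_2=\sigma_4,\qquad\sigma_3+\sigma_4=\sigma_1.$$
The relabelling $i\mapsto-i$ exchanges them. Their anticanonical degrees add up to $|R_2|+|R_3|>0$. We may therefore assume that $p=|R_1|+|R_2|$ is greater than $q=|R_4|$.

Say that a cone has type $ijk$ if it is spanned by all the generators except one from each of $R_i,R_j,R_k$. The maximal cones of $X$ are those of types
$$013,\quad 023,\quad 124,\quad 134,\quad 024.$$
The cones containing $R_4$ are those of the first two types. Hence the orbit closure $P$ of the cone on $R_4$ is a projective bundle with fibre $\bP^{p-1}$, whose rays are given by $R_1\cup R_2$. Its base $Z$ is a smooth complete toric variety of Picard number at most two, so it is projective and has a tilting bundle. The relation $\sigma_1+\sigma_2=\sigma_4$ shows that the normal bundle of $P$ restricts to $\cO(-1)^{\oplus q}$ on the fibres.

Replace the cones of types $013$ and $023$ by those of type $034$. Since all coefficients of the relation are $\pm1$, we get a smooth complete fan. The two fans have the same star subdivision at $\sigma_4$. Thus the new fan defines the variety $Y$ of Section 5.1. Its maximal cones omit one element from each of
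$$R_4,\qquad R_0\cup R_1,\qquad R_2\cup R_3.$$
These disjoint sets are its primitive collections, except that $R_4$ disappears when $q=1$. So $Y$ is projective, and Lemma \ref{tower} gives a tilting bundle $T_Y$.

If $q=1$, we are done by Theorem B(2). Let $q\ge2$. The primitive relation of $R_4$ in $Y$ is $\sigma_4=\sigma_1+\sigma_2$. It is the class of a line in a fibre $\bP^{q-1}$ of the flipped locus. Each line bundle summand $H$ of $T_Y$ therefore has degree $-e$ on such a line, for some $0\le e\le q-1$. If $\Delta$ is the exceptional divisor of $\tau$, then $\tau'^*H=\tau^*H'\otimes\cO(e\Delta)$ for a line bundle $H'$ on $X$. For $e$ in this range $\tau_*\cO(e\Delta)=\cO_X$, so $\Phi(H)=H'$. Hence $\Phi(T_Y)$ is a vector bundle, and Proposition \ref{flip} applies. \qed

\medskip

This proves Theorem B(1).

\begin{rema}
On Efimov's varieties the bundle just constructed must have an indecomposable summand of rank at least two. Indeed, the distinct summands of a tilting sum of line bundles on a projective variety can be ordered to form a full exceptional collection, and \cite{ef} excludes this.

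For a general toric variety the minimal model program contains many flips, and we do not know how to keep $\Phi(T_Y)$ locally free through all of them. Theorem A avoids this difficulty because it accepts an exceptional collection of complexes of any amplitude. We do not know whether one can always take $N_0=0$.
\end{rema}

\end{document}
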